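\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Xt}{\widetilde{X}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

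\title{Deciding finiteness of SAGBI bases in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an algorithm that decides whether a finitely generated subalgebra of $\Qbar[x,y]$ has a finite SAGBI basis for a term order given by an integer matrix. The algorithm applies equally to subalgebras of Krull dimension two in any number of variables, and assumes neither homogeneity nor normality. We also show that when a finite SAGBI basis exists, its degree can be bounded in terms of the term order, the degrees of the generators, and the degree of a number field containing their coefficients.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
SAGBI bases were introduced by L.~Robbiano and M.~Sweedler \cite{RS} and by D.~Kapur and K.~Madlener \cite{KM} as the counterpart for subalgebras of Gr\"obner bases. Let $A\subset\KK[x_1,\ldots,x_n]$ be a finitely generated subalgebra and fix a term order. The leading exponents of the nonzero elements of $A$ form a monoid $S$, and a \emph{SAGBI basis} is a subset of $A$ whose leading exponents generate $S$. A finite SAGBI basis solves the membership problem for $A$ and degenerates $A$ to an algebra generated by monomials \cite{CHV}.

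In contrast to the situation for ideals, there may be no finite basis. The standard example is $\KK[x+y,xy,xy^2]$ \cite{RS}. The completion procedure of \cite{RS}, see also \cite{BC}, stops exactly when a finite basis exists, so it never certifies that there is none. Recognizing the algebras with a finite basis is a long-standing problem, see e.g.~\cite[Chapter 11]{Stu} and \cite{Kav}. Its algorithmic form is the following:

\begin{question}\label{q:main}
Is there an algorithm which, given generators of $A$ and a term order, decides whether $A$ has a finite SAGBI basis?
\end{question}

Algebras of dimension at most one always have a finite basis. Complete criteria are known for permutation invariants and multiplicative invariants, see \cite{Gob,Rei}. Already in two variables, S.~Kuroda \cite{Kur} and A.~Higashitani and K.~Tani \cite{HT} have exhibited large families of algebras without a finite basis. For homogeneous coordinate rings of curves there are criteria of D.~Anderson \cite[Example 4.2]{And} and of N.~Ilten and M.~Wrobel \cite[Theorem 3.5]{IW}, which ask for an element of unspecified degree. N.~Ilten and A.~Mokhtar \cite{IM} bounded this degree for rational curves of arithmetic genus two over a number field. As far as we know, Question \ref{q:main} has remained open even for subalgebras of $\QQ[x,y]$.

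\subsection{Approach and Results}
We answer Question \ref{q:main} affirmatively for all subalgebras of dimension two with algebraic coefficients, see Theorem \ref{thm:decide}. In particular, this settles the case of two variables.

The term order determines a curve $E$ at infinity of the affine surface $X=\Spec A$, together with a point $p$ on the normalization of $E$. If $S$ is finitely generated, then so is the Rees algebra $R$ of the filtration by pole order along $E$. Following O.~Zariski's treatment of section rings on surfaces \cite{Z62}, we relate finite generation of $R$ to contracting the other curves at infinity. For the affine plane itself, contractions of this kind were studied by P.~Mondal \cite{Mon}.

We may not replace $X$ by its normalization, see Examples \ref{ex:node} and \ref{ex:cusp}. Instead, we construct a possibly non-normal completion of $X$ on which being $\QQ$-Cartier is an explicit linear condition for divisors at infinity. This leads to tests for $R$ in Propositions \ref{prop:zero} and \ref{prop:rees}. Once $R$ is known to be finitely generated, what remains is a condition on a singular model of $E$, see Proposition \ref{prop:curve}.

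Each of these three propositions involves the order of a line bundle on a curve with rational components. We bound this order by the number of roots of unity in a field of definition. Arithmetic bounds of this kind go back to R.~Risch \cite{Ris}, and roots of unity play the same role in \cite{IM}. Since the bound depends only on the degree of the field, we also obtain a uniform bound for the degrees of finite SAGBI bases, see Theorem \ref{thm:bound}.

\begin{rem}
We do not answer Question \ref{q:main} in dimension three or more. We also do not treat positive characteristic or term orders requiring irrational weights.
\end{rem}

In \S\ref{sec:val} we attach a valuation to the term order, and \S\ref{sec:torsion} contains the facts we need about torsion line bundles. Completions are constructed in \S\ref{sec:completions}. We study the Rees algebra in \S\ref{sec:rees} and the curve at infinity in \S\ref{sec:curve}, and assemble the algorithm in \S\ref{sec:decide}. The degree bound is proved in \S\ref{sec:bound}.

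\section{Preliminaries}

\subsection{SAGBI Bases and Valuations}\label{sec:val}
Throughout, $\KK$ is an algebraically closed field of characteristic zero. For algorithmic statements we take $\KK=\Qbar$. A term order $\prec$ is always given by an integer matrix: $\alpha\prec\beta$ if the first row not orthogonal to $\beta-\alpha$ is positive on it. We write $\nu(f)$ for the leading exponent of a nonzero polynomial, and set $\nu(f/g)=\nu(f)-\nu(g)$.

Let $A\subset\KK[x_1,\ldots,x_n]$ be a finitely generated subalgebra with fraction field $F$. Put $S=\nu(A\setminus\{0\})$ and $\Gamma=\nu(F^*)$. If $a_1,\ldots,a_s$ is a SAGBI basis, then repeatedly cancelling leading terms expresses any nonzero $a\in A$ as a linear combination of monomials in the $a_i$ with leading exponents $\preceq\nu(a)$. This process is called \emph{subduction}.

\begin{lemma}\label{lem:cone}
A submonoid $S\subset\ZZ^n$ is finitely generated if and only if the convex cone it spans is spanned by finitely many elements of $S$.
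\end{lemma}
\begin{proof}
Necessity is clear. Suppose that a finitely generated submonoid $S'\subset S$ spans the cone. The lattice points of the cone are covered by finitely many translates of $S'$. Hence $\KK[S]$ is a submodule of a finite module over the Noetherian ring $\KK[S']$, and $S$ is finitely generated.
\end{proof}

The rank of $\Gamma$ equals $\dim A$. Indeed, elements of $F$ with linearly independent values are algebraically independent over $\KK$, and variables whose values are independent modulo $\Gamma$ are algebraically independent over $F$. If $\dim A\leq1$, then $S$ lies on a ray and is finitely generated. \emph{From now on we assume $\dim A=2$.}

\begin{construction}\label{con:flag}
Let $\omega$ be the first row of the matrix that does not vanish on $\Gamma$. Let $\delta:F^*\to\ZZ$ be the positive multiple of $\omega\cdot\nu$ that is surjective. Then $-\delta$ is a discrete valuation of $F$, and $\delta\geq0$ on $A\setminus\{0\}$. Denote its residue field by $\kappa$.

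Let $\gamma\succ0$ generate the kernel of $\omega$ on $\Gamma$. If $\delta(f)=0$, then $\nu(f)$ depends only on the residue $\bar f\in\kappa^*$. We obtain a nontrivial discrete valuation $\ord_p$ of $\kappa$ by writing
\[
\nu(f)=-\ord_p(\bar f)\,\gamma .
\]
In particular $\kappa\neq\KK$, so $-\delta$ is divisorial, $\kappa$ is the function field of a curve \cite[Ch.~VI, \S14]{ZS}, and $p$ is a place of $\kappa$. We set
\[
A_m=\{a\in A\mid a=0\text{ or }\delta(a)\leq m\},\qquad R=\bigoplus_{m\geq0}A_mt^m,\qquad B=R/tR .
\]
Fix $u\in F$ with $\delta(u)=1$. Sending $a$ to the residue of $a/u^m$ embeds $B_m=A_m/A_{m-1}$ in $\kappa$, compatibly with multiplication. Thus $B$ is a domain, and in the basis $\nu(u),-\gamma$ of $\Gamma$ we have
\begin{equation}\label{eq:S}
S=\{(m,\ord_p b)\mid m\geq0,\ 0\neq b\in B_m\}.
\end{equation}
\end{construction}

\begin{lemma}\label{lem:rees}
With notation as above:
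\begin{enumerate}
\item If $S$ is finitely generated, then so is $R$.
\item Let $a_1,\ldots,a_s$ be nonzero generators of $A$, and let $R'\subset R$ be generated by $t$ and the elements $a_it^{\delta(a_i)}$. Then $R'=R$ if and only if $R'/tR'\to B$ is injective.
\item If $\varphi\in A_0$ is not constant, then $A_0$ is a finite $\KK[\varphi]$-module.
\end{enumerate}
\end{lemma}
\begin{proof}
If the $a_i$ form a SAGBI basis, subduction shows that $R'=R$. This proves (1).

In (2), injectivity means that $R'\cap tR=tR'$, which certainly holds if $R'=R$. Conversely, every $r\in R$ satisfies $t^kr\in R'$ for some $k$, and the equality $R'\cap tR=tR'$ lets us lower $k$ to zero.

For (3), note that $\nu(A_0\setminus\{0\})\subset\NN\gamma$ and $\nu(\varphi)\neq0$. In each residue class modulo $\nu(\varphi)$ that occurs, choose an element of $A_0$ of least value. Cancelling leading terms shows that these finitely many elements generate $A_0$ over $\KK[\varphi]$.
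\end{proof}

The next two examples use the graded lexicographic order with $x\succ y$, so $\delta$ is the total degree. In both, the normalization of $A$ is $\KK[x,y]$.

\begin{example}[A node]\label{ex:node}
For $\lambda\in\KK$ let $l=(1-\lambda)x+y$ and $q=x(x-l)$, and consider
\[
A=\KK[l,q,xq]=\KK[l]+q\,\KK[x,y].
\]
A form $f$ lies in $A$ if and only if $f(0,1)=f(1,\lambda)$. For $\lambda=0$ this is the example of Robbiano and Sweedler. For $\lambda\neq0$, the monoid $S$ contains $(1,0)$ and all $(2,j)$. By Lemma \ref{lem:cone} it is finitely generated if and only if $y^m\in A$ for some $m>0$, that is, if and only if $\lambda$ is a root of unity. If $\lambda$ has order $m$, every SAGBI basis has an element of degree at least $m$.
\end{example}

\begin{example}[A cuspidal edge]\label{ex:cusp}
Let $A=\KK[x+xy]+y^2\KK[x,y]$. This algebra is finitely generated because $\KK[x,y]$ is finite over it. Modulo $y^2$ its elements have the form $g(x)+xyg'(x)$, so the top degree form of any nonconstant element is divisible by $y$. Thus $y^2\KK[x,y]\subset B\subset\KK+y\KK[x,y]$, and neither $B$ nor $R$ is finitely generated.
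\end{example}

\subsection{Torsion Line Bundles}\label{sec:torsion}
We call a positive integer $\mu$ an \emph{exponent} for a line bundle $L$ if either $L$ is not torsion or $L^\mu$ is trivial.

\begin{lemma}\label{lem:roots}
Let $\Theta$ be a reduced projective curve over $\Qbar$ with rational components, and let $L$ be a line bundle on $\Theta$. Suppose that $\Theta$, $L$, the components of the normalization, and all points above singular points are defined over a number field $k$. Then the number $\mu$ of roots of unity in $k$ is an exponent for $L$.
\end{lemma}
\begin{proof}
We may assume that $\Theta$ is connected and that $L^j$ has a nowhere vanishing section $\sigma$ for some $j>0$. Then $L$ has degree zero on each component, so its pullback to the normalization has a nowhere vanishing section $s$ defined over $k$. On each component, $s^j$ is a constant multiple of $\sigma$.

Form the graph whose vertices are the components of the normalization, with an edge for each pair of points $a,b$ above the same singular point. Label this edge by $s(a)/s(b)\in k^*$. The product of the labels around an oriented cycle has $j$-th power one, and therefore has $\mu$-th power one. Using a spanning tree, we can rescale $s^\mu$ on the components to obtain a section $s'$ with $s'(a)=s'(b)$ for all edges. Then $(s')^j$ is a single constant multiple of $\sigma^\mu$.

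Trivialize $L$ near a singular point $z$. The function $s'$ takes one nonzero value at the points above $z$, and $(s')^j\in\CO_{\Theta,z}$. By Hensel's lemma, $(s')^j$ has a $j$-th root in $\widehat\CO_{\Theta,z}$ with this value, and this root agrees with $s'$ on every branch. Hence $s'\in\CO_{\Theta,z}$, and $s'$ trivializes $L^\mu$.
\end{proof}

\begin{lemma}\label{lem:thick}
Let $G$ be a projective scheme over $\KK$. A torsion line bundle on $G$ that is trivial on $G_{\mathrm{red}}$ is trivial.
\end{lemma}
\begin{proof}
Let $\mathcal N$ be the nilradical of $\CO_G$. Units on $G_{\mathrm{red}}$ are locally constant and lift to $G$, so the kernel of $\Pic G\to\Pic G_{\mathrm{red}}$ is $H^1(G,1+\mathcal N)$. The logarithm identifies this group with the $\KK$-vector space $H^1(G,\mathcal N)$, which has no torsion.
\end{proof}

\section{Subalgebras of dimension two}

\subsection{Completions}\label{sec:completions}
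Let $X=\Spec A$.

\begin{definition}
A \emph{completion} of $X$ is an open embedding $\iota:X\to\Xb$ in an integral projective surface such that
\begin{enumerate}
\item the boundary $\Xb\setminus X$ is the support of an effective ample Cartier divisor $H$;
\item $\CO_{\Xb}$ is integrally closed in $\iota_*\CO_X$;
\item the center of $-\delta$ on $\Xb$ is a boundary curve $E$.
\end{enumerate}
Let $\Xt$ be the normalization of $\Xb$. A boundary point $z$ is \emph{simple} if every point of $\Xt$ above $z$ lies on exactly one boundary curve of $\Xt$. The completion is \emph{good} if every boundary point is smooth on $\Xb$ or simple.
\end{definition}

By (2), $\Xb$ is normal away from the closure of the non-normal locus of $X$, which meets the boundary in finitely many points. We may thus identify the boundary curves of $\Xb$ and $\Xt$, and $\ord_E=-\delta$. Condition (2) can always be arranged by passing to the integral closure of the structure sheaf in $\iota_*\CO_X$. We call this finite modification \emph{normalizing at infinity}. It does not change $X$.

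\begin{lemma}\label{lem:basic}
Let $\Xb$ be a completion, and let $V\subset\Xb$ be open with normalization $\widetilde V$.
\begin{enumerate}
\item A regular function on $V\cap X$ with no pole along any boundary curve meeting $V$ is regular on $V$.
\item If a morphism from $V\cap X$ to a variety $Y$ extends over $\widetilde V$ after normalization, then it extends over $V$.
\item Every boundary curve is rational.
\end{enumerate}
\end{lemma}
\begin{proof}
A function as in (1) is regular on $\widetilde V$, hence integral over $\CO_V$, hence regular on $V$. In (2), the closure of the graph in $V\times Y$ is the image of $\widetilde V$. It is finite over $V$ and maps isomorphically over $V\cap X$, so it is isomorphic to $V$.

For (3), choose an affine plane $\Pi\subset\A^n$ dominating $X$. The valuation of a boundary curve extends to a divisorial valuation of $\KK(\Pi)$, which is negative on some element of $A\subset\KK[\Pi]$. This extension therefore belongs to the line at infinity of $\Pi$ or to an exceptional curve of a sequence of point blowups. Its residue field is rational, and we conclude by L\"uroth's theorem.
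\end{proof}

\begin{proposition}\label{prop:good}
The surface $X$ has a good completion.
\end{proposition}
\begin{proof}
Choose $a,b\in A$ with $\delta(a)=\delta(b)>0$ and $\nu(a)\neq\nu(b)$. Replacing them by powers, we may include them in a set of generators of $A$ on which $\delta\leq\delta(a)$. Take the projective closure of $X$ in the resulting embedding. At the center of $-\delta$ the function $1/a$ vanishes, and $b/a$ is regular with nonconstant residue. The center is thus a boundary curve, and normalizing at infinity gives a completion $\Xb_0$.

If we blow up an ideal supported at finitely many boundary points of a completion and normalize at infinity, we again get a completion. Indeed, a large multiple of the pullback of $H$ minus the exceptional divisor is ample and has the whole boundary as its support.

Let $\cI$ be the ideal of the closure in $\Xb_0$ of the non-normal locus $W$ of $X$. Take a resolution $\pi:Y\to\Xb_0$ such that $\cI\CO_Y=\CO_Y(-G)$ and $G+\pi^*H$ has simple normal crossing support. Write $G=G'+G''$, where $G'$ is the part lying over the boundary. Choose $N$ such that $N\pi^*H-G'$ has positive coefficient along every curve over the boundary. Let $\Xb_1$ be the completion obtained by blowing up
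\[
\cJ=\cI+\CO(-NH),
\]
and let $U\subset\Xb_1$ be the open set on which $\cJ$ and $\CO(-NH)$ generate the same ideal.

We claim that all boundary points of $U$ are simple. The ideal $\cJ\CO_Y$ is $\CO_Y(-G')$ times an ideal supported at the points $q$ where $G''$ meets $\pi^*H$. At such a point the second factor has the form $(y^i,s^j)$ in local coordinates. The normalized blowup $Y'$ of $\cJ\CO_Y$ therefore has one exceptional curve $G_q$ over each $q$, and it maps to $\Xt_1$. By the choice of $N$, all other boundary curves of $Y'$ map into the complement of $U$. Now consider a boundary point of $\Xt_1$ above $U$. Its fiber in $Y'$ is connected and lies in the disjoint union of the $G_q$, so it lies in a single $G_q$. The strict transform of any boundary curve through the point meets this fiber, and must equal $G_q$. This proves the claim.

Next, $U$ contains the closure of $W$. At a point of this closure, the principal ideal $\cJ\CO_{\Xb_1}$ is generated by a local equation of $NH$ or by a section of $\cI$. The latter is impossible, since the local equation of $NH$ would then vanish at points of $W\subset X$.

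It follows that $\Xb_1$ is normal at all points outside $U$. We resolve the finitely many singular ones by repeatedly blowing up points and normalizing at infinity \cite{Z39}. The result is a good completion.
\end{proof}

An integral combination of boundary curves is called \emph{Cartier} if it is locally the divisor of a function that is a unit on $X$. By Lemma \ref{lem:basic}(1), such a function is unique up to a unit on $\Xb$. We thus get a Cartier divisor in the usual sense, which is effective if the coefficients are nonnegative.

\begin{lemma}\label{lem:cartier}
Let $z$ be a simple point of a completion. A rational combination $D$ of boundary curves is $\QQ$-Cartier at $z$ if and only if $D$ is a rational multiple of $H$ near $z$.
\end{lemma}
\begin{proof}
Sufficiency is clear. For necessity, we subtract a multiple of $H$ and clear denominators, so that near $z$ the divisor $D$ is effective and Cartier, and has coefficient zero along some boundary curve through $z$. Choose a point of $\Xt$ above $z$ on that curve. No other boundary curve passes through this point, so a local equation $f$ of $D$ does not vanish there. Since $f$ is regular at $z$, it is a unit at $z$, and $D=0$ near $z$.
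\end{proof}

We compute intersection numbers on $\Xt$ in the sense of Mumford \cite{Mum}. Two distinct curves have nonnegative intersection number, and it is positive exactly when they meet. Curves contracted by a proper birational morphism have negative definite intersection matrix. We also use the \emph{negativity lemma}: if $(Z_i\cdot Z_j)$ is negative definite, and a divisor $G$ satisfies $G\cdot Z_i\leq0$ for all $i$ and has nonnegative coefficients along all curves other than the $Z_i$, then $G$ is effective.

\subsection{The Rees algebra}\label{sec:rees}
Fix a good completion $\Xb$, and let $Z$ be the union of the boundary curves other than $E$. We first determine whether $A_0$ contains a nonconstant function.

\begin{lemma}\label{lem:fibration}
Any nonconstant $\varphi\in A_0$ extends to a morphism $\Xb\to\PP^1$. This morphism is constant on each connected component of $Z$, and is not constant on $E$.
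\end{lemma}
\begin{proof}
No nonzero element $f$ of the normalization of $A$ vanishes along $E$. Otherwise, for $c\neq0$ in the conductor and $j$ large, we would have $cf^j\in A$ and $\delta(cf^j)<0$. Consequently $Q^2\leq0$ for every effective divisor $Q$ on $\Xt$ supported on $Z$: if $Q^2>0$, then $Q$ is big, and some multiple of $Q$ has a nonzero section vanishing along $E$.

The polar divisor $P$ of $\varphi$ on $\Xt$ is nef and supported on $Z$. For every component $Z_i$ of $Z$ and every $j\geq0$ we have $(jP+Z_i)^2\leq0$. Hence $P^2=P\cdot Z_i=0$. The zeros and poles of $\varphi$ on $\Xt$ are thus disjoint, and $\varphi$ defines a morphism $\Xt\to\PP^1$ contracting each $Z_i$. It descends to $\Xb$ by Lemma \ref{lem:basic}(2). Finally, $\nu(\varphi)\succ0$ says that $\varphi|_E$ has a pole at $p$.
\end{proof}

We call an effective Cartier divisor \emph{isotropic} if its support is a connected component of $Z$ and it has degree zero on each curve in its support. Two isotropic divisors $P,P'$ with the same support are proportional. Indeed, take the largest $\lambda$ for which $P'-\lambda P$ is effective. If this divisor were nonzero, then by connectedness it would have positive degree on some component of $P$ outside its support.

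\begin{proposition}\label{prop:zero}
Choose an isotropic divisor $P_j$ on each connected component of $Z$ that supports one. Let $\mu$ be a common exponent for the restrictions of the $\CO(P_j)$ to the reduced supports of the $P_j$, and set $k=h^1(\Xb,\CO)+1$. Then $A_0\neq\KK$ if and only if $h^0(\Xb,\CO(k\mu P_j))\geq2$ for some $j$.
\end{proposition}
\begin{proof}
Sections of $\CO(k\mu P_j)$ are elements of $A_0$, so the condition is sufficient. Conversely, let $\varphi\in A_0$ be nonconstant. By Lemma \ref{lem:fibration}, a connected component of $\varphi^*(\infty)$ is isotropic, and hence proportional to some $P_j$. Its line bundle is trivialized by $\varphi$ near its support. Thus for $P=\mu P_j$, the bundle $\CO(P)$ is torsion on the scheme $kP$ and trivial on its reduction. By Lemma \ref{lem:thick} it is trivial on $kP$.

A trivialization turns the canonical section of $\CO(P)$ into a function $\epsilon$ on $kP$ with $\epsilon^k=0$ and $\epsilon^{k-1}\neq0$. Hence $h^0(\CO_{kP}(kP))=h^0(\CO_{kP})\geq k$. The sequence
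\[
0\to\CO_{\Xb}\to\CO_{\Xb}(kP)\to\CO_{kP}(kP)\to0
\]
now gives $h^0(\CO(kP))\geq1+k-h^1(\CO)=2$.
\end{proof}

If $A_0=\KK$, we set $V=\Xb$. Otherwise we fix a nonconstant $\varphi\in A_0$ and set $V=\varphi^{-1}(\A^1)$. Then $V$ contains $X$ and is projective over $\Spec\KK$ or $\Spec\KK[\varphi]$, respectively. By Lemma \ref{lem:fibration}, $Z\cap V$ is a possibly empty union of complete curves $Z_1,\ldots,Z_s$.

\begin{proposition}\label{prop:rees}
The algebra $R$ is finitely generated if and only if the following hold:
\begin{enumerate}
\item the matrix $(Z_i\cdot Z_j)$ is negative definite;
\item the unique divisor $D=E+\sum d_iZ_i$ with $D\cdot Z_i=0$ for all $i$ is $\QQ$-Cartier on $V$;
\item some positive Cartier multiple of $D$ is globally generated on $V$.
\end{enumerate}
Assume (1) and (2). Let $e_0D$ be Cartier on $V$ with $e_0>0$, let $\mu$ be an exponent for $\CO(e_0D)|_{Z\cap V}$, and let $h$ be the coefficient of $E$ in $H$. Let $e$ be a positive multiple of $e_0\mu h$ such that $H'=(e/h)H$ is globally generated and $H^1(V,\CO(H'))=0$. Then (3) holds if and only if $\CO_V(eD)$ is globally generated.
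\end{proposition}
\begin{proof}
Suppose that $R$ is finitely generated and let $Y=\Proj R$. By Lemma \ref{lem:rees}(3), $Y$ is projective over the same affine base as $V$. It contains $X$ as the locus $t\neq0$. The complement $\Proj B$ is irreducible, and the local ring at its generic point is
\[
\{a/b\mid a\in A_m,\ b\in A,\ \delta(b)=m\},
\]
the valuation ring of $E$. Hence every curve on the normalization $\widetilde Y$ also appears as a curve on $\widetilde V$. By Zariski's main theorem, the birational map $\widetilde V\dashrightarrow\widetilde Y$ is a morphism. It contracts the $Z_i$, which proves (1). By Lemma \ref{lem:basic}(2) it descends to a morphism $V\to Y$. Choose $m>0$ such that $\CO_Y(m)$ is invertible and globally generated. The divisor of its section $t^m$ pulls back to a globally generated Cartier divisor on $V$. This pullback is supported on the boundary, has coefficient $m$ along $E$, and has degree zero on each $Z_i$. It equals $mD$, proving (2) and (3).

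Conversely, assume (1)--(3), and let $mD$ be Cartier and globally generated. If $0\neq a\in A_{jm}$, then $\operatorname{div}(a)+jmD$ is effective on $\widetilde V$ by the negativity lemma. Together with Lemma \ref{lem:basic}(1), this shows that
\[
A_{jm}=H^0(V,\CO(jmD)).
\]
The Veronese subring $R^{(m)}$ is thus the section ring of a globally generated line bundle, and is finitely generated. For $0<i<m$, multiplication by $t^{m-i}$ identifies $\bigoplus_jR_{jm+i}$ with an ideal of $R^{(m)}$. So $R$ is finite over $R^{(m)}$, and is finitely generated.

For the last statement, assume (3). The Cartier divisor $G=eD-H'$ on $V$ is supported on the $Z_i$ and satisfies $G\cdot Z_i<0$. By the negativity lemma it is effective, and its support must be all of $Z\cap V$. A multiple of $D$ defines a morphism contracting each $Z_i$, so $\CO(eD)$ is torsion on the scheme $G$. It is trivial on $G_{\mathrm{red}}$ by the choice of $e$, and therefore trivial on $G$ by Lemma \ref{lem:thick}. Since $H^1(V,\CO(H'))=0$, a nowhere vanishing section on $G$ lifts to a section of $\CO_V(eD)$. Away from $G$, the bundle $\CO_V(eD)$ is generated by the sections of $\CO(H')$.
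\end{proof}

\subsection{The curve at infinity}\label{sec:curve}
Assume now that $R$, and hence $B$, is finitely generated. Choose $N$ such that $B^{(N)}$ is generated by $B_N$ over $B_0=A_0$. Then $C=\Proj B$ is an integral curve with function field $\kappa$, the sheaf $M=\CO_C(N)$ is invertible, and $B_{jN}\subset H^0(C,M^j)$ with equality for large $j$. We define a projective curve $C^+$ containing $p$ as a smooth point, and a line bundle $M^+$ on it.

If $A_0=\KK$, then $C$ is projective. Let $q\in C$ be the center of $p$. We let $C^+$ be the normalization of $C$ at $q$ only, and $M^+$ the pullback of $M$.

If $A_0\neq\KK$, then $C$ is finite over $\Spec\KK[\varphi]$, and $p$ is a place at infinity of $C$. It is the only one. Otherwise, by Riemann--Roch some nonzero regular function on $C$ would vanish at $p$. Multiplying a nonzero element of $B_{jN}=H^0(C,M^j)$ by its powers would give an infinite decreasing sequence in $S$. We let $C^+=C\cup\{p\}$, and let $M^+$ be any extension of $M$.

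For homogeneous coordinate rings, the following is a form of \cite[Theorem 3.5]{IW}.

\begin{proposition}\label{prop:curve}
Let $c=\deg M^+$. The monoid $S$ is finitely generated if and only if $M^+(-cp)$ is torsion and, in the case $A_0=\KK$, the point $p$ is the only point of $C^+$ above $q$.
\end{proposition}
\begin{proof}
View $0\neq b\in B_{jN}$ as a rational section of $(M^+)^j$, and let $o(b)$ be its order at $p$. By \eqref{eq:S}, after a linear change of coordinates the cone of $S$ is spanned by the pairs $(j,o(b))$. Since $b$ is regular away from $p$, we have $o(b)\leq jc$, with equality exactly when $b$ has no zero on $C^+\setminus\{p\}$.

If $A_0=\KK$, then $o(b)\geq0$ and the pair $(1,0)$ occurs. For large $j$ we have $\dim B_{jN}=jc+1-p_a(C)$, so there is $b$ with $o(b)\geq jc-p_a(C)$. If $A_0\neq\KK$, then $\varphi$ gives a positive multiple of $(0,-1)$. For large $j$, Riemann--Roch on $C^+$ gives $b\in H^0(C,M^j)=B_{jN}$ with $o(b)\geq jc-p_a(C^+)$. In both cases one extremal ray of the closed cone is attained, and the other is spanned by $(1,c)$. By Lemma \ref{lem:cone}, $S$ is finitely generated if and only if $o(b)=jc$ for some $j>0$ and some $b\in B_{jN}$.

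Such an element $b$ trivializes $(M^+(-cp))^j$. If $A_0=\KK$, it vanishes at $q$, and hence at every point above $q$, so there is only one such point.

Conversely, assume the conditions of the proposition, and let $\sigma$ be a rational section of $(M^+)^j$ trivializing $(M^+(-cp))^j$. For large $i$, the power $\sigma^i$ is a section of $M^{ij}$ on $C$. This is clear if $A_0\neq\KK$. If $A_0=\KK$, it holds because $\sigma^i$ vanishes to order $ijc$ at the only point above $q$, and so lies in the conductor. Thus $\sigma^i\in B_{ijN}$ for large $i$, as required.
\end{proof}

\subsection{Deciding finiteness}\label{sec:decide}

\begin{theorem}\label{thm:decide}
There is an algorithm which, given generators of a subalgebra $A\subset\Qbar[x_1,\ldots,x_n]$ of dimension at most two and an integer matrix defining a term order, decides whether $A$ has a finite SAGBI basis, and computes one if it does.
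\end{theorem}
\begin{proof}
If $\dim A\leq1$ a finite basis exists, so assume $\dim A=2$. We use the standard algorithms for elimination, primary decomposition, normalization, resolution of surfaces, and coherent cohomology of schemes projective over an affine base. Normalizing at infinity amounts to saturating the structure sheaf inside its normalization with respect to $H$. All curves below have rational components by Lemma \ref{lem:basic}(3), so exponents for line bundles on them are supplied by Lemma \ref{lem:roots}.

\begin{enumerate}[label=\textbf{Step \arabic*.},leftmargin=*]
\item Enumerate elements of $A$ until two with independent leading exponents appear. They determine $\omega$, and hence $\delta$ up to scale. Construct a good completion as in Proposition \ref{prop:good}. Identify $E$ by evaluating $\delta$ on the equations of the boundary curves.

\item Find the isotropic divisors. By Lemma \ref{lem:cartier}, this amounts to solving linear equations and inequalities over $\QQ$. Use Proposition \ref{prop:zero} to decide whether $A_0=\Qbar$, and to find $\varphi$ if not.

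\item Test conditions (1) and (2) of Proposition \ref{prop:rees}, the second by Lemma \ref{lem:cartier}. If they hold, search for an integer $e$ as in that proposition, which exists by Serre vanishing. Test whether $\CO_V(eD)$ is globally generated. If any test fails, then $R$ is not finitely generated, and there is no finite SAGBI basis by Lemma \ref{lem:rees}(1).

\item Otherwise $R$ is finitely generated. Enumerate finite generating sets of $A$ until one passes the test of Lemma \ref{lem:rees}(2). This test is an elimination problem, since $B$ embeds in a polynomial ring in one variable over $\kappa=\Qbar(E)$. We obtain a presentation of $B$, and thus $C$ and $M$.

\item Choose $f\in F$ with $\delta(f)=0$ and $\nu(f)\succ0$. The place $p$ is one of the finitely many poles of $\bar f$. Identify it by evaluating $\nu$ on lifts of functions that separate these poles. Compute $C^+$, $M^+$, and an exponent $\mu$ for $M^+(-cp)$. This degree zero bundle is torsion if and only if its $\mu$-th power has a nonzero section. Proposition \ref{prop:curve} now gives the answer.
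\end{enumerate}
If the answer is positive, the completion procedure of \cite{RS} terminates and returns a finite SAGBI basis.
\end{proof}

\section{A Degree Bound over Number Fields}\label{sec:bound}

By Example \ref{ex:node}, the degrees of the generators of $A$ do not bound the degree of a finite SAGBI basis. We now show that the only further information needed is the degree of the field of definition.

\begin{theorem}\label{thm:bound}
Fix a term order in $n$ variables given by an integer matrix, and positive integers $d$ and $\ell$. There is a number $\beta$ with the following property. Let $A\subset\Qbar[x_1,\ldots,x_n]$ be a subalgebra of dimension two, generated by polynomials of degree at most $d$ with coefficients in a number field of degree at most $\ell$. If $A$ has a finite SAGBI basis, then it has one consisting of polynomials of degree at most $\beta$.
\end{theorem}
\begin{proof}
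We may use $\binom{n+d}{n}$ generators, so the algebras in question correspond to points of a fixed affine space. Suppose there is a sequence $A^{(i)}$ of them with finite SAGBI bases whose least possible degrees tend to infinity. Let $T$ be a minimal closed set containing infinitely many of the corresponding points, and discard the other terms. Then $T$ is irreducible, and each proper closed subset of $T$ contains only finitely many terms.

Let $A'$ be the algebra given by the generic point of $T$, over an algebraic closure $\KK$ of $\Qbar(T)$. The rank of the Jacobian matrix of the generators shows that $\dim A'=2$. It suffices to prove that $A'$ has a finite SAGBI basis. Indeed, being a SAGBI basis is certified by finitely many polynomial identities and leading terms \cite[Chapter 11]{Stu}. The basis would thus specialize to SAGBI bases of bounded degree for almost all $A^{(i)}$, a contradiction.

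Any finite collection of varieties, morphisms and sheaves over $\KK$ spreads out over a variety $T'$ that is finite over a dense open subset of $T$. Lift our points to $T'$. A constructible property \cite[\S9]{EGA} then holds over $\KK$ if and only if it holds at infinitely many of the lifts, and in that case it holds at almost all of them. The variety $T'$ and the families over it are defined over a number field, so the lifts and their fibers are defined over number fields of bounded degree. These fields contain a bounded number of roots of unity. Hence, for a line bundle on a reduced curve with rational components over $\KK$, Lemma \ref{lem:roots} provides a single exponent for almost all of its specializations.

Choose a good completion for $A'$, together with its normalization and a resolution. For almost all $i$ it specializes to a good completion for $A^{(i)}$, with the same incidences, multiplicities in $H$, and intersection numbers of boundary curves. Here we use that condition (2) in the definition of a completion says that a local equation of $H$ is a nonzerodivisor on $\CO_{\Xt}/\CO_{\Xb}$. The curve $E$ specializes to the corresponding curve for $A^{(i)}$, because it is identified by the leading exponents of finitely many polynomials. By Lemma \ref{lem:cartier}, the same combinations of boundary curves are $\QQ$-Cartier for $A'$ and for $A^{(i)}$.

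Apply Proposition \ref{prop:zero} with a single exponent $\mu$. If $A^{(i)}_0\neq\Qbar$ for infinitely many $i$, then $h^0(\CO(k\mu P_j))\geq2$ over $\KK$ for some $j$, so $A'_0\neq\KK$. Conversely, a nonconstant element of $A'_0$ specializes to one of $A^{(i)}_0$ for almost all $i$. We may therefore choose the open sets $V$ compatibly.

Conditions (1) and (2) of Proposition \ref{prop:rees} hold for the $A^{(i)}$, and hence for $A'$. We can choose one integer $e$ that satisfies the requirements of that proposition for almost all $i$. Then $\CO_V(eD)$ is globally generated for these $i$, and hence over $\KK$. Thus the Rees algebra of $A'$ is finitely generated.

By Lemma \ref{lem:rees}(2), its generators specialize to generators of the Rees algebra of $A^{(i)}$ for almost all $i$. So $C$ and $M$ specialize as well, as do $p$, $C^+$ and $M^+$, since $p$ is again identified by finitely many leading exponents. The conditions of Proposition \ref{prop:curve} hold for the $A^{(i)}$. In particular, one fixed power of $M^+(-cp)$ is trivial for almost all $i$. Therefore the conditions hold over $\KK$, and $A'$ has a finite SAGBI basis.
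\end{proof}

\begin{thebibliography}{CHV96}

\bibitem[And13]{And} D.~Anderson, \emph{Okounkov bodies and toric degenerations}, Math. Ann. 356 (2013).

\bibitem[BC23]{BC} W.~Bruns and A.~Conca, \emph{Sagbi combinatorics of maximal minors and a Sagbi algorithm}, arXiv:2302.14345.

\bibitem[CHV96]{CHV} A.~Conca, J.~Herzog, and G.~Valla, \emph{Sagbi bases with applications to blow-up algebras}, J. Reine Angew. Math. 474 (1996).

\bibitem[G\"ob98]{Gob} M.~G\"obel, \emph{A constructive description of SAGBI bases for polynomial invariants of permutation groups}, J. Symbolic Comput. 26 (1998).

\bibitem[Gro66]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES 28 (1966).

\bibitem[HT24]{HT} A.~Higashitani and K.~Tani, \emph{Non-finitely generated monoids corresponding to finitely generated homogeneous subalgebras}, arXiv:2404.01590.

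\bibitem[IM21]{IM} N.~Ilten and A.~Mokhtar, \emph{Khovanskii-finite rational curves of arithmetic genus 2}, arXiv preprint (2021).

\bibitem[IW20]{IW} N.~Ilten and M.~Wrobel, \emph{Khovanskii-finite valuations, rational curves, and torus actions}, J. Comb. Algebra 4 (2020).

\bibitem[KM89]{KM} D.~Kapur and K.~Madlener, \emph{A completion procedure for computing a canonical basis for a $k$-subalgebra}, in: Computers and Mathematics, Springer, 1989.

\bibitem[Kav05]{Kav} K.~Kaveh, \emph{SAGBI bases and degeneration of spherical varieties to toric varieties}, Michigan Math. J. 53 (2005).

\bibitem[Kur21]{Kur} S.~Kuroda, \emph{A new class of finitely generated polynomial subalgebras without finite SAGBI bases}, arXiv:2110.08748.

\bibitem[Mon16]{Mon} P.~Mondal, \emph{Algebraicity of normal analytic compactifications of $\mathbb{C}^2$ with one irreducible curve at infinity}, Algebra Number Theory 10 (2016).

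\bibitem[Mum61]{Mum} D.~Mumford, \emph{The topology of normal singularities of an algebraic surface and a criterion for simplicity}, Publ. Math. IH\'ES 9 (1961).

\bibitem[Rei03]{Rei} Z.~Reichstein, \emph{SAGBI bases in rings of multiplicative invariants}, Comment. Math. Helv. 78 (2003).

\bibitem[Ris70]{Ris} R.~H.~Risch, \emph{The solution of the problem of integration in finite terms}, Bull. Amer. Math. Soc. 76 (1970).

\bibitem[RS90]{RS} L.~Robbiano and M.~Sweedler, \emph{Subalgebra bases}, in: Commutative Algebra (Salvador, 1988), Lecture Notes in Math. 1430, Springer, 1990.

\bibitem[Stu96]{Stu} B.~Sturmfels, \emph{Gr\"obner Bases and Convex Polytopes}, Amer. Math. Soc., 1996.

\bibitem[Zar39]{Z39} O.~Zariski, \emph{The reduction of the singularities of an algebraic surface}, Ann. of Math. 40 (1939).

\bibitem[Zar62]{Z62} O.~Zariski, \emph{The theorem of Riemann--Roch for high multiples of an effective divisor on an algebraic surface}, Ann. of Math. 76 (1962).

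\bibitem[ZS60]{ZS} O.~Zariski and P.~Samuel, \emph{Commutative Algebra, Vol.~II}, Van Nostrand, 1960.

\end{thebibliography}

\end{document}
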